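# The Optimal User Scaling Law of Interfering Broadcast Channels without Transmitter Cooperation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many users are needed for a target number of degrees of freedom (DoF) in an interfering broadcast channel. There are $K$ transmitters with $N_t$ antennas and power $P$. Each selects users from its own group of $N=P^{\alpha+o(1)}$ users with $N_r$ antennas, and no information crosses cell boundaries. For i.i.d. Rayleigh fading, we prove that no code exceeds $N_t+N_r+\alpha$ DoF in total when a bounded number of users is selected per slot. A scheme with modulo receivers attains $\min\{KN_t,\,N_t+N_r+\alpha\}$ whenever $[N_r,N_r+\alpha]$ contains a multiple of $N_t$. For single-antenna transmitters, the optimal user exponent is therefore $(Kd-N_r-1)^+$ for every target DoF $d\in[0,1]$. For arbitrary antenna numbers, the optimal exponent for full DoF is $((K-1)N_t-N_r)^+$, which saves a factor $P$ over the best previous scaling law. We also find the exact DoF at $\alpha=0$ for all antenna numbers.

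**Index Terms.** Multiuser diversity, degrees of freedom, user scaling law, interfering broadcast channel, converse.

## I. Introduction

Interference alignment (IA) gives large DoF gains when the transmitters know all channels of a network [2]. In a cellular downlink, a transmitter usually receives feedback only from its own users. Suh, Ho and Tse [3] showed that such feedback suffices to approach the interference-free DoF with two cells and $N_t=N_r$.

With more cells, a transmitter can select users whose interference happens to be aligned. Lee, Choi and Rao [1] proved that $d\le N_t$ DoF per transmitter are achievable with $N\propto P^{(d/N_t)(KN_t-N_r)}$ users. Nguyen, Zhang and Hui [4] found the DoF region of random beamforming with optimized numbers of beams. The best scaling law known to us is due to Yang, Shin, Jung, Suh and Paulraj [5]. Their users feed back effective channel vectors, and an integer DoF $d\le N_t$ is achieved with $N=\omega(P^{(K-1)d-N_r+1})$. These results concern particular linear schemes, and we know of no earlier matching bound over all codes.

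In this paper, we lower these exponents and prove matching converses. Let $D(\alpha)$ be the sum DoF with $P^{\alpha+o(1)}$ users per cell, and put
$$q=\lceil N_r/N_t\rceil,\qquad r=qN_t-N_r\in[0,N_t).$$
The main findings are as follows.

- For every $\alpha$, $D(\alpha)\le\min\{KN_t,\,N_t+N_r+\alpha\}$. Equality holds if $\alpha\ge r$ or $K\le q$.
- The optimal user exponent for the target DoF $d\le N_t$ is $(Kd-N_t-N_r)^+$. This holds for every $d$ when $N_t$ divides $N_r$, which includes the single-input multiple-output (SIMO) channel of [1]. It also holds for $d=N_t$ with any antenna numbers.
- If $K>q$, then $D(0)=N_t+N_r-\frac{r(N_t-r)}{qN_t+r}$. Hence the first formula does not extend to all $\alpha<r$.

Our scheme uses the same kind of feedback as [5], which is more than the scalar metric of [1]. As in [3], it serves many users at once and gives each a small interference-free part of the signal space. The receivers remove integer combinations of symbols, as in compute-and-forward [6], [7], and the precoder uses a covering argument of Marton's type [8].

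The converse compares entropies of quantized signals, in the spirit of Davoodi and Jafar [9]. It adapts the Fourier method for exceptional projections [10], [11] and the resampling step in proofs of the spread lemma [12]–[14]. We prove the versions that we need.

Section II gives the model. Section III introduces the interference alignment depth and bounds it. Section IV derives the optimal user scaling, and Section V treats small user groups. Section VI compares exponents, and Section VII concludes.

*Notations.* Logarithms are binary, and $[n]=\{1,\dots,n\}$. The symbols $\vee$ and $\wedge$ denote the pointwise maximum and minimum. We write $H$, $h$ and $\mathrm{KL}$ for entropy, differential entropy and relative entropy. The map $\lfloor\cdot\rfloor$ rounds all real and imaginary parts down. Positive constants $c$ may change from line to line.

## II. Problem Formulation

### A. System Model

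There are $K\ge2$ cells with $N$ users each. In slot $t\in[n]$, user $u$ of cell $k$ receives
$$\mathbf y_{u,t}=\mathbf H_{u,t}\mathbf x_{k,t}+\mathbf G_{u,t}\mathbf x_{-k,t}+\mathbf z_{u,t}\in\mathbb C^{N_r}.$$
Here $\mathbf x_{-k,t}\in\mathbb C^M$, with $M=(K-1)N_t$, stacks the signals of the other transmitters. All channel and noise entries are i.i.d. $\mathcal{CN}(0,1)$ over users and slots. Each transmitter has average power at most $P$.

Let $\mathcal H_k$ consist of all $\mathbf H_{u,t}$ and $\mathbf G_{u,t}$ with $u$ in cell $k$ and $t\in[n]$, and let $\mathcal H=(\mathcal H_1,\dots,\mathcal H_K)$. Transmitter $k$ and its users know $\mathcal H_k$ and no other channels.

As a function of $\mathcal H_k$, the transmitter selects at most $m$ users in each slot. Let $S_u\subset[n]$ be the slots in which $u$ is selected. Every user has an independent uniform message $W_u$. The signal of transmitter $k$ is an arbitrary function of $\mathcal H_k$ and the messages of its cell. User $u$ decodes from $\mathcal H_k$ and $Y_u=(\mathbf y_{u,t})_{t\in S_u}$.

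Thus a user listens only while it is selected. The schemes of [1], [4], [5] fit this model with $m=N_t$. Taking $m=N$ removes the restriction.

### B. Problem Description

Let $C_m(P,N)$ be the supremum of the sum rates achievable with vanishing error probability as $n\to\infty$. For $N\to\infty$ with $\log N/\log P\to\alpha$, define
$$D(\alpha)=\sup_m\ \limsup_{P\to\infty}\frac{C_m(P,N)}{\log P}.$$
Our bounds hold for every such sequence $N(P)$. Time sharing over permutations of the cells divides any sum rate equally among them. The *optimal user exponent* for the target DoF $d\in[0,N_t]$ is therefore
$$\alpha^\star(d)=\inf\{\alpha\ge0: D(\alpha)\ge Kd\}.$$

## III. Interference Alignment Depth

A user cannot see the details of its own transmitter's signal at scales where the interference is nearly uniform. We call the finest remaining scale the alignment depth. We show that a large depth requires either interference of low entropy or an unlikely channel.

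### A. Preliminaries

Fix a code with $N\le P^{a}$, and let $P$ be large. Constants in the converse depend only on $K,N_t,N_r$ and $a$. Put
$$J=\lceil\tfrac12\log P\rceil,\quad s_j=2^{J-j},\quad \varepsilon=\sqrt{\frac{\log\log P}{\log P}},\quad \mathcal E=m\sqrt{\log P\,\log\log P}.$$

A *depth function* on $S\subset[n]$ is a vector $\lambda\in\{0,\dots,J\}^S$, and $|\lambda|=\sum_t\lambda_t$. For a sequence $z$ of vectors in $\mathbb C^b$, let
$$z[\lambda]=(\lfloor z_t/s_{\lambda_t}\rfloor)_{t\in S}.$$
This identifies the *$\lambda$-box* containing $z$. If $\nu\le\lambda$, each $\nu$-box consists of $2^{2b|\lambda-\nu|}$ $\lambda$-boxes. For $b=N_r$, a $\lambda$-box has volume $\mathrm{vol}(\lambda)=\prod_t s_{\lambda_t}^{2N_r}$.

Let $X_k=(\lfloor\mathbf x_{k,t}\rfloor)_{t\le n}$, $X=(X_1,\dots,X_K)$ and $V_k=(X_j)_{j\ne k}$. Since the transmitters do not cooperate, $V_k$ is independent of the channels and messages of cell $k$.

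Errors will be measured by
$$\sigma_u=\mathbb E\sum_{t\in S_u}\log\big[(J+1)(2+\|\mathbf H_{u,t}\|+\|\mathbf G_{u,t}\|)\big].$$
The largest squared channel norm in a slot has mean $O(\log P)$, and at most $Km$ users are selected. Hence
$$\sum_u\sigma_u=O(mn\log\log P),\qquad \sum_u\big(\sigma_u/\varepsilon+\varepsilon J\,\mathbb E|S_u|\big)=O(n\mathcal E).\tag{1}$$

We often use the cross-entropy bound $H(A|B)\le\mathbb E[-\log p(A|B)]$, which holds for any conditional probability mass function $p$.

### B. Alignment Depth at Each User

For user $u$ of cell $k$, let $\Phi=(\mathbf G_{u,t}V_{k,t})_{t\in S_u}$. Let $p_\lambda$ be the conditional probability, given $S_u$ and $\mathbf G_u=(\mathbf G_{u,t})_{t\le n}$, of the $\lambda$-box in which $\Phi$ falls. The *alignment depth* $\lambda^u$ is the depth function on $S_u$ that minimizes
$$-\log p_\lambda-(2N_r-\varepsilon)|\lambda|,$$
with ties broken by a fixed rule. It is a function of $(V_k,S_u,\mathbf G_u)$. Writing $J$ also for the constant depth function, minimality gives
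$$-\log(p_J/p_{\lambda^u})\ge(2N_r-\varepsilon)|J-\lambda^u|,\tag{2}$$
$$-\log(p_{\lambda^u}/p_\kappa)\le(2N_r-\varepsilon)|\lambda^u-\kappa|\quad\text{for all }\kappa\le\lambda^u.\tag{3}$$

**Lemma 1.** *For user $u$ of cell $k$,*
$$I(W_u;Y_u|\mathcal H_k)\le I(W_u;X_k[\lambda^u]\mid\lambda^u,\mathcal H_k)+\varepsilon J\,\mathbb E|S_u|+O(\sigma_u).$$

*Proof.* Condition on $\mathcal H_k$ throughout and drop the index $u$. Let $\bar Y_t=\lfloor\mathbf H_tX_{k,t}\rfloor+\lfloor\Phi_t\rfloor$ for $t\in S$. The difference $\mathbf y_t-\bar Y_t$ is the noise plus a vector of norm $O(1+\|\mathbf H_t\|+\|\mathbf G_t\|)$. Thus
$$I(W;Y|\bar Y)\le h(Y-\bar Y)-h\big((\mathbf z_t)_{t\in S}\big)=O(\sigma).$$

Put $\Theta=(\lambda,X_k[\lambda],\Phi[\lambda])$. Given $\Theta$, the lattice point $\bar Y_t$ lies in a ball of radius $O((1+\|\mathbf H_t\|)s_{\lambda_t})$. Hence
$$H(\bar Y|\Theta)\le2N_r\mathbb E|J-\lambda|+O(\sigma).$$
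The pair $(W,X_k)$ is independent of $(\Phi,\lambda)$. The cross-entropy bound and (2) therefore give
$$\begin{aligned}H(\bar Y|\Theta,W,X_k)&=H(\Phi[J]\mid\lambda,\Phi[\lambda])\\&\ge\mathbb E[-\log p_J]-\mathbb E[-\log p_\lambda]-H(\lambda)\\&\ge(2N_r-\varepsilon)\mathbb E|J-\lambda|-\sigma.\end{aligned}$$
So $I(W;\bar Y|\Theta)\le\varepsilon J\,\mathbb E|S|+O(\sigma)$. The same independence gives $I(W;\Theta)=I(W;X_k[\lambda]\mid\lambda)$. ∎

### C. The Cost of a Given Depth

The next lemma converts (3) into a bound on the entropy of the interfering signals. We write $\gamma$ for the law of matrices with i.i.d. $\mathcal{CN}(0,1)$ entries.

**Lemma 2.** *Let $\nu\le\lambda$ be fixed depth functions on a set $C$. Let $V\in(\mathbb Z[i]^M)^C$ be random and confined to one $\nu$-box. Let $U$ be a random variable that determines $N_r\times M$ matrices $\mathbf G=(\mathbf G_t)_{t\in C}$, and put $\Phi=(\mathbf G_tV_t)_{t\in C}$. Suppose that every random depth function $\kappa$ with $\nu\le\kappa\le\lambda$ satisfies*
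$$H(\Phi[\lambda]\mid\Phi[\kappa],\kappa,U)\le(2N_r-\varepsilon)\mathbb E|\lambda-\kappa|.\tag{4}$$
*Then, with $\iota=I(U;V)$ and $\sigma=\mathbb E\sum_{t\in C}\log[(J+1)(2+\|\mathbf G_t\|)]$,*
$$H(V[\lambda])\le2N_r|\lambda-\nu|+\mathrm{KL}(P_{\mathbf G}\|\gamma)+O\big((\iota+\sigma)/\varepsilon\big).$$

*Proof.* We may assume that $C\neq\emptyset$ and that the right side is finite.

*Step 1: Smoothing.* Let $\theta$ be the integer part of minus the logarithm of the probability of the $\lambda$-box containing $V$. Then
$$H(V[\lambda])-1\le\mathbb E\theta\le2MJ|C|.$$
Since $\theta$ is a nonnegative integer, $H(\theta)=O(\sigma)$. Let $\mu_\theta$ be the law of $V$ given $\theta$. It gives each $\lambda$-box mass at most $2^{-\theta}/\Pr[\theta]$.

Fix a Schwartz probability density $\psi$ on $\mathbb C^{N_r}$ whose Fourier transform $\hat\psi$ is supported in the unit ball. Let $\zeta_t\sim\psi$ be independent of each other and of $(U,V)$. Put
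$$\Psi_t=\Phi_t+s_{\lambda_t}\zeta_t,\qquad h_0=h(\Psi|U,\theta).$$
The Gaussian maximum entropy bound gives
$$h_0\le H(\Phi[\lambda]\mid U,\theta)+\log\mathrm{vol}(\lambda)+O(\sigma),\tag{5}$$
$$h_0\le\log\mathrm{vol}(\nu)+O(\sigma),\tag{6}$$
where (6) uses that $V$ lies in one $\nu$-box.

For given $(\mathbf G,\theta)$, let $f$ be the density that $\Psi$ would have if $V$ were drawn from $\mu_\theta$. By data processing,
$$\mathbb E[-\log f(\Psi)]-h_0\le I(U;V|\theta)\le\iota.\tag{7}$$

*Step 2: Frequency decomposition.* Fix a smooth radial $\chi$ that equals $1$ for $\|\xi\|\le1$ and $0$ for $\|\xi\|\ge2$. For $\nu_t\le j\le\lambda_t$, define real kernels $\phi_{t,j}$ by
$$\hat\phi_{t,j}(\xi)=\hat\psi(s_{\lambda_t}\xi)\big[\chi(s_j\xi)-\mathbf 1\{j>\nu_t\}\chi(2s_j\xi)\big].$$
Their sum over $j$ telescopes to the density of $s_{\lambda_t}\zeta_t$. Hence $f=\sum_{\nu\le\kappa\le\lambda}f_\kappa$, where
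$$f_\kappa(y)=\int\prod_{t\in C}\phi_{t,\kappa_t}(y_t-\mathbf G_tv_t)\,d\mu_\theta(v).$$
Let the random $\kappa$ maximize $|f_\kappa(\Psi)|$, and let $F$ be the maximum. The sum has at most $(J+1)^{|C|}$ terms. So $H(\kappa)\le\sigma$, and (7) gives
$$\mathbb E\log F\ge-h_0-\iota-\sigma.\tag{8}$$

*Step 3: $\kappa$ is close to $\lambda$.* Let $\rho_s$ be the probability density on $\mathbb C^{N_r}$ proportional to $(1+\|y\|/s)^{-2N_r-1}$. The functions $\hat\phi_{t,j}(\cdot/s_j)$ have uniformly bounded supports and derivatives, so $|\phi_{t,j}|\le c\rho_{s_j}$. Thus $F\le c^{|C|}\tilde f(\Psi)$, where
$$\tilde f(y)=\int\prod_t\rho_{s_{\kappa_t}}(y_t-\mathbf G_tv_t)\,d\mu_\theta(v)$$
is a probability density determined by $(U,\theta,\kappa)$.

We have $\rho_s(y')\le\rho_s(y)(1+\|y-y'\|/s)^{2N_r+1}$. For every $y$ in the $\kappa$-box of $\Phi$, it follows that
$$\tilde f(\Psi)\le\tilde f(y)\prod_t(c+\|\zeta_t\|)^{2N_r+1}.$$
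Average over that box, and apply the cross-entropy bound to the box masses of $\tilde f$. This gives
$$\mathbb E\log F\le-H(\Phi[\kappa]\mid\kappa,U,\theta)-\mathbb E\log\mathrm{vol}(\kappa)+O(\sigma).$$
Together with (5) and (8), we obtain
$$\begin{aligned}2N_r\mathbb E|\lambda-\kappa|&\le H(\Phi[\lambda]\mid U,\theta)-H(\Phi[\kappa]\mid\kappa,U,\theta)+\iota+O(\sigma)\\&\le H(\Phi[\lambda]\mid\Phi[\kappa],\kappa,U)+\iota+O(\sigma).\end{aligned}$$
By (4),
$$\mathbb E|\lambda-\kappa|=O\big((\iota+\sigma)/\varepsilon\big).\tag{9}$$

*Step 4: Energy under a Gaussian channel.* Fix $(\theta,\kappa)$, and let $Z_{\theta,\kappa}=\mathbb E_{\mathbf G\sim\gamma}\int f_\kappa^2$. For $v,v'$ in one box of depth $\nu_t$, Plancherel's theorem gives
$$\begin{aligned}\mathbb E_\gamma\int\phi_{t,j}(y-\mathbf G_tv)\phi_{t,j}(y-\mathbf G_tv')\,dy&=\int|\hat\phi_{t,j}(\xi)|^2e^{-\pi^2\|\xi\|^2\|v-v'\|^2}d\xi\\&\le c\,s_j^{-2N_r}e^{-\|v-v'\|^2/s_j^2}.\end{aligned}$$
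For $j>\nu_t$, the inequality holds because $\|\xi\|\ge1/(2s_j)$ on the support. For $j=\nu_t$, it holds because $\|v-v'\|=O(s_j)$.

Multiply over $t$, integrate against $\mu_\theta\otimes\mu_\theta$, and sum the Gaussian factor over $\kappa$-boxes. Each such box has mass at most $2^{2M|\lambda-\kappa|-\theta}/\Pr[\theta]$, and $\mathrm{vol}(\kappa)\ge\mathrm{vol}(\lambda)$. Therefore
$$Z_{\theta,\kappa}\le\frac{c^{|C|}\,2^{2M|\lambda-\kappa|-\theta}}{\mathrm{vol}(\lambda)\Pr[\theta]}.\tag{10}$$

*Step 5: Change of measure.* The function $f_\kappa^2/Z_{\theta,\kappa}$ is a probability density in $(\mathbf G,y)$ with respect to the product of $\gamma$ and Lebesgue measure. Nonnegativity of relative entropy, given $(\theta,\kappa)$, yields
$$\begin{aligned}\mathbb E\log\frac{F^2}{Z_{\theta,\kappa}}&\le\mathrm{KL}(P_{\mathbf G}\|\gamma)+I(\mathbf G;\theta,\kappa)-h(\Psi|\mathbf G,\theta,\kappa)\\&\le\mathrm{KL}(P_{\mathbf G}\|\gamma)-h_0+O(\sigma).\end{aligned}$$
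By (8) and then (6),
$$-\mathbb E\log Z_{\theta,\kappa}\le\mathrm{KL}(P_{\mathbf G}\|\gamma)+\log\mathrm{vol}(\nu)+2\iota+O(\sigma).$$
Inserting (10) gives
$$\mathbb E\theta\le2N_r|\lambda-\nu|+\mathrm{KL}(P_{\mathbf G}\|\gamma)+2M\,\mathbb E|\lambda-\kappa|+2\iota+O(\sigma).$$
The lemma now follows from (9). ∎

### D. Depth Attainable via User Selection

If we conditioned on the whole schedule, the relative entropy in Lemma 2 could cost $\log N$ for every selected user in every slot. The next lemma charges only the slots that we assign to each user.

Let $T_u\subset S_u$ be any sets determined by the channels and messages, and put $\tau_u=(T_u,\lambda^u|_{T_u})$. Let $\Pi$ be an independent random set that contains each slot independently with probability $1/J$. Let $\nu^0$ equal $J$ on $\Pi$ and $0$ elsewhere.

**Lemma 3.** *There is a discrete random variable $\mathcal L$ that determines $\Pi$, all $\tau_u$, and depth functions $\tilde\lambda^u$ on $[n]$, with the following properties.*

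1. *$\tilde\lambda^u=\lambda^u$ on $T_u\setminus\Pi$.*
2. *$H(\mathcal L|\mathcal H)=O(n+\sum_u\sigma_u)$.*
3. *For every user $u$ of cell $k$ and every depth function $\nu\ge\nu^0$ determined by $\mathcal L$,*
$$H\big(V_k[\nu\vee\tilde\lambda^u]\mid V_k[\nu],\mathcal L\big)\le2N_r\mathbb E|(\nu\vee\tilde\lambda^u)-\nu|+H(\tau_u)+O(\sigma_u/\varepsilon).\tag{11}$$

*Proof.* Fix $u$, drop the indices $u,k$, and put $U=(S,\mathbf G,\lambda)$. Using fresh randomness for each user, make two draws.

- Draw $\bar S$ from the conditional law of $S$ given $(V,\tau)$.
- Draw $U'=(S',\mathbf G',\lambda')$ from the conditional law of $U$ given $(V,\tau,S\cup\Pi)$, evaluated at $(V,\tau,\bar S\cup\Pi)$.

Then $(V,\tau,\bar S\cup\Pi,U')$ has the law of $(V,\tau,S\cup\Pi,U)$. In particular, $\mathbf G'\sim\gamma$ and $T\subset S'\subset\bar S\cup\Pi$. Also $\lambda'=\lambda$ on $T$, and $(V,U')$ satisfies (3).

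Put $C=S'\setminus\Pi$. Let $\tilde\lambda$ equal $\lambda'$ on $C$ and $0$ elsewhere. Let $\mathcal L$ consist of $\Pi$ and the triples $(\tau,C,\tilde\lambda)$ of all users. Property 1 is immediate.

The law of $S\cup\Pi$ given $S$ has relative entropy $|S|\log J$ with respect to the law of $\Pi$. Hence
$$I(U';\bar S\cup\Pi\mid V,\tau)=I(U;S\cup\Pi\mid V,\tau)\le\sigma.$$
By data processing, both $I(U';\Pi|V,\tau)$ and $I(S';\bar S|V,\tau)$ are at most $\sigma$. Since $(S,\mathbf G)$ is independent of $V$,
$$I(U';V|\tau)=I(U;V|\tau)\le I(U,\tau;V)\le H(\lambda,\tau|S)=O(\sigma).$$
Therefore
$$I(U';V,\Pi\mid\tau)=O(\sigma).\tag{12}$$

Next let $A=\bar S\cap S'$. It is a subset of both $\bar S$ and $S'$, so
$$H(A|V,\tau)\le I(\bar S;S'|V,\tau)+H(A|\bar S)+H(A|S')\le\sigma+2\mathbb E|S|.$$
Since $C=A\setminus\Pi$, this bound and (12) give
$$H(C,\tilde\lambda\mid\tau,\Pi)\le H(A|V,\tau)+I(U';V|\tau,\Pi)+\sigma=O(\sigma).\tag{13}$$
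Property 2 follows from (13), $H(\Pi)\le n$ and $H(\tau|S)=O(\sigma)$.

Given $(V,\tau,\Pi)$, the variable $U'$ is independent of the triples of the other users. Thus (12) and (13) imply $I(U';V,\mathcal L|\tau)=O(\sigma)$. With $\Omega=(\mathcal L,V[\nu])$, it follows that
$$I(U';V|\Omega)=O(\sigma),\qquad \mathbb E\,\mathrm{KL}(P_{\mathbf G'|\Omega}\|\gamma)=I(\mathbf G';\Omega)\le H(\tau)+O(\sigma).\tag{14}$$

Condition on a value of $\Omega$. We apply Lemma 2 on $C$, with the variable $U'$ and the depth functions $\nu\wedge\tilde\lambda\le\tilde\lambda$.

To verify (4), extend $\kappa$ to $S'$ by setting $\kappa=\lambda'$ on $S'\cap\Pi$. On these slots $\nu=J$, so $\Omega$ and $U'$ determine $\mathbf G'_tV_t$. For $\Phi=(\mathbf G'_tV_t)_{t\in S'}$, the ratio $p_{\lambda'}/p_\kappa$ is a conditional probability mass function for $\Phi[\lambda']$ given $(\Phi[\kappa],\kappa,U')$. Hence (3) and the cross-entropy bound give (4).

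Averaging the conclusion of Lemma 2 over $\Omega$ and using (14) proves (11). ∎

We record three further bounds. First, suppose that $\mathcal L$ determines depth functions $\Lambda^1,\dots,\Lambda^K$ with $\Lambda^k\ge\lambda^u$ on $S_u$ for all $u$ in cell $k$. Put $\Xi=(X_k[\Lambda^k])_{k\le K}$. The mutual information on the right side of Lemma 1 is at most $I(W_u;\Xi,\mathcal L|\mathcal H)+\sigma_u$. Since the messages are independent,
$$\sum_u I(W_u;\Xi,\mathcal L|\mathcal H)\le H(\Xi|\mathcal L)+H(\mathcal L|\mathcal H).$$
By Fano's inequality, property 2 and (1), reliable codes of sum rate $R$ satisfy, for large $n$,
$$nR\le H(\Xi|\mathcal L)+O(n\mathcal E).\tag{15}$$

Second, the power constraint gives $H(X[0])=O(n)$, and $\mathbb E|\nu^0|=n$. Hence
$$H(X[\nu^0]\mid\mathcal L)=O(n).\tag{16}$$

Third, suppose that the sets $T_u$ of some $N'$ users are disjoint. The numbers $\pi_{u,t}=\Pr[t\in T_u]$ then have sum at most one for each $t$. By concavity,
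$$\sum_uH(\tau_u)\le\sum_{t,u}\pi_{u,t}\log\frac{e(J+1)}{\pi_{u,t}}\le n\log\big(eN'(J+1)\big).\tag{17}$$

## IV. Optimal User Scaling for the Target DoF

### A. Necessary User Scaling

**Theorem 1.** *For $N\le P^a$ and every $m$,*
$$C_m(P,N)\le\min\{KN_t\log P,\ (N_t+N_r)\log P+\log N\}+O\big(m\sqrt{\log P\log\log P}\big).$$

*Proof.* The first bound follows from (15) with all $\Lambda^k=J$.

For the second, assign each slot to one selected user of greatest depth among all cells, if any user is selected. Let $T_u$ be the slots assigned to $u$. Number the users $1,\dots,KN$ and put $\nu^u=\nu^{u-1}\vee\tilde\lambda^u$. By property 1, $\nu^{KN}$ dominates every $\lambda^u$. So (15) applies with all $\Lambda^k=\nu^{KN}$.

Let $u$ be in cell $k$. Refining $X_k$ by one level in one slot costs at most $2N_t$ bits, and (11) bounds the cost of refining $V_k$. Thus
$$H(X[\nu^u]\mid X[\nu^{u-1}],\mathcal L)\le2(N_t+N_r)\mathbb E|\nu^u-\nu^{u-1}|+H(\tau_u)+O(\sigma_u/\varepsilon).$$
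The increments $|\nu^u-\nu^{u-1}|$ sum to at most $nJ$. Summing over $u$ and using (1), (16) and (17), we get
$$H(X[\nu^{KN}]\mid\mathcal L)\le2(N_t+N_r)nJ+n\log N+O(n\mathcal E).$$
Since $2J\le\log P+2$, the theorem follows from (15). ∎

### B. Sufficient User Scaling

Fix a small $\delta>0$, and put $B=\lceil P^{\delta/2}\rceil$ and $\mathbb T=\mathbb C/\mathbb Z[i]$. The following lemma shows that many coarse observations in $\mathbb T$ can together carry almost the full rate of a constellation.

**Lemma 4.** *Suppose that a transmitter sends a point $z$ of a set $\mathcal Z\subset\mathbb Z[i]^b$ with $|\mathcal Z|\ge P^{d}$. Fix an integer $m<d/\delta$. Suppose that, with probability $1-o(1)$, the transmitter can select $m$ users on the basis of their cross channels so that the following hold.*

1. *User $u$ obtains $\mathbf f_u^\dagger z+e_u\in\mathbb T$. Here $|e_u|\le c/B$ with probability $1-o(1)$, whichever constellation points the transmitters send.*
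2. *The vectors $\mathbf f_u$ are determined by the channels of the cell. Given the cross channels, their entries are independent circular Gaussians whose variances tend to infinity in probability.*

*Then the cell achieves $m\delta\log P-o(\log P)$ bits per transmission.*

*Proof.* Give the selected users independent uniform symbols $\omega_u\in\mathbb T$. Call $z$ *good* if $\mathbf f_u^\dagger z$ is within $1/B$ of $\omega_u$ for every $u$. Each $z$ is good with probability $(\pi/B^2)^m$, so the expected number of good points tends to infinity.

For $z\ne z'$, the density of $\mathbf f_u^\dagger(z-z')$ on $\mathbb T$ is $1+o(1)$, uniformly in $z,z'$. Both points are therefore good with probability $(1+o(1))(\pi/B^2)^{2m}$. By Chebyshev's inequality, a good point exists with probability $1-o(1)$. The transmitter sends one, or an arbitrary point of $\mathcal Z$ if there is none.

Each selected user then learns $\omega_u$ to within $O(1/B)$ with probability $1-o(1)$. Its mutual information is at least $(1-o(1))\log B^2-O(1)$. With independent random codebooks of uniform symbols, each user sees a memoryless channel. These rates are therefore achievable. ∎

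**Theorem 2.** *If $\alpha\ge r$ or $K\le q$, then $D(\alpha)\ge\min\{KN_t,\ N_t+N_r+\alpha\}$.*

*Proof.* If $K\le q$, ignore receive antennas until $N_r=(K-1)N_t$, so that $r=0$. By ignoring users, we may then assume in all cases that $r\le\alpha\le(K-1)N_t-N_r$. Write
$$N_r+\alpha=(p-1+\varrho)N_t,\qquad p\in\mathbb Z,\quad0\le\varrho<1.$$
Then $p+\varrho\le K$. The condition $\alpha\ge r$ gives $(p-1)N_t\ge N_r$, or equivalently $\alpha\ge\varrho N_t$.

*Constellations.* We use $p$ *full* cells and, if $\varrho>0$, one *partial* cell. The other cells are silent. Put $Q=\lceil P^{(1-\varrho)/2}\rceil$. Each active antenna sends $\Delta z$ with $z\in\mathbb Z[i]$ and $\Delta|z|\le\sqrt{P/N_t}$.

- In a full cell, $\Delta=B^3$, and we also require $\mathrm{dist}(z,Q\mathbb Z[i])\le Q/B^2$.
- In the partial cell, $\Delta=QB^3$.

For small $\delta$, these constellations have at least $cP^{1-5\delta}$ and $cP^{\varrho-3\delta}$ points, respectively.

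*Receivers.* Every user sees at least $N_r$ interfering antennas of full cells. Let $\mathbf g_1,\dots,\mathbf g_{N_r}$ be the channel vectors of the first $N_r$ of them, and define $\mathbf w_0$ by
$$\mathbf w_0^\dagger[\mathbf g_1,\dots,\mathbf g_{N_r}]=(1,0,\dots,0).$$
The user computes $\mathbf w^\dagger\mathbf y$ modulo $\mathbb Z[i]$. Here $\mathbf w=(B/\Delta)\mathbf w_0$, and $\Delta$ is the spacing of its own cell.

Antennas $2,\dots,N_r$ are nulled. Antenna 1 contributes $Bz\in\mathbb Z[i]$ at a user of a full cell. At a user of the partial cell it contributes $Bz/Q$, which is within $1/B$ of $\mathbb Z[i]$. Thus the modulo operation removes one more interferer than zero forcing does.

*User selection.* Call a user *eligible* if $1\le\|\mathbf w_0\|\le2$ and every further interfering antenna contributes a value within $1/B$ of $\mathbb Z[i]$, for all its constellation points. The first condition has constant probability. Given $\mathbf w_0$, the gains $\mathbf w^\dagger\mathbf g$ of the further antennas are independent Gaussians.

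Consider a user of a full cell and a further antenna with spacing $\Delta'$. It suffices that
$$\mathrm{dist}(\Delta'\mathbf w^\dagger\mathbf g,\mathbb Z[i])\le\frac{\Delta'}{B\sqrt P}.$$
The Gaussian on the left has variance at least one. So this event has probability at least $cB^4P^{-1}$ for an antenna of a full cell, and at least $cB^4P^{-\varrho}$ for an antenna of the partial cell. The exponents of $P^{-1}$ add up to
$$(p-1)N_t-N_r+\varrho N_t=\alpha.$$

For a user of the partial cell, it suffices that $|\mathbf w^\dagger\mathbf g|\le1/(B\sqrt P)$ for each further antenna. Each such event has probability at least $cB^2P^{-\varrho}$. Since $\varrho N_t\le\alpha$, the exponents add up to
$$\varrho(pN_t-N_r)=\varrho\alpha+(1-\varrho)\varrho N_t\le\alpha.$$

A user is thus eligible with probability at least $cB^2P^{-\alpha}$ if $\alpha>0$, and at least $c$ if $\alpha=0$. In both cases, the number of eligible users tends to infinity in probability.

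*Rates.* At an eligible user, the filtered noise has variance at most $4B^{-4}$, and the effective channel is $\mathbf f=B\mathbf H^\dagger\mathbf w_0$. Hence Lemma 4 applies in every active cell. Letting $\delta\to0$ gives $(p+\varrho)N_t=N_t+N_r+\alpha$ DoF. ∎

This scheme operates slot by slot. A transmitter needs only one eligibility bit from each user and the vectors $\mathbf f_u$ of the selected users.

### C. The User Scaling Law

**Theorem 3.** *If $\alpha\ge r$ or $K\le q$, then*
$$D(\alpha)=\min\{KN_t,\ N_t+N_r+\alpha\}.$$
*For every $d\in[0,N_t]$,*
$$\alpha^\star(d)\ge(Kd-N_t-N_r)^+.$$
*Equality holds if $N_t$ divides $N_r$, if $Kd\ge(q+1)N_t$, or if $K\le q$. In particular, it holds for all $d$ when $N_t=1$, and for all antenna numbers when $d=N_t$.*

*Proof.* The two displayed claims follow from Theorems 1 and 2. In each of the three listed cases, $\alpha=(Kd-N_t-N_r)^+$ satisfies the hypothesis of Theorem 2. For $d=N_t$, the second or third case always applies. ∎

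## V. Extension to Small User Groups

It remains to consider $K>q$ and $\alpha<r$. Define
$$D_0=\frac{q(q+1)N_t^2}{qN_t+r}=N_t+N_r-\frac{r(N_t-r)}{qN_t+r}.$$

**Theorem 4.** *If $K>q$, then $D_0\le D(\alpha)\le D_0+K\alpha$. In particular, $D(0)=D_0$. Moreover, for fixed $N$ with all users listening in all slots, the sum DoF is at most $D_0$ and tends to $D_0$ as $N\to\infty$.*

*Proof.* *Achievability.* Put $r'=N_t-r$. Use $q+1$ cells, a fixed set of users, and blocks of $qN_t+r$ slots. A block has $qr'$ *common* slots and $r$ slots of *type $j$* for each $j\le q+1$.

Cell $j$ sends $N_t$ fresh symbols in each of the $qN_t$ slots not of type $j$. In the slots of type $j$, it sends fixed integer combinations of its common-slot symbols. Fresh symbols lie in $B^3\mathbb Z[i]$ and have modulus at most $c\sqrt P$.

A user of cell $k$ processes the $qN_t$ slots not of type $k$. In these slots, each other cell has $N_t(qN_t-r)=N_tN_r$ fresh symbols. The interference is therefore given by a square matrix $\mathbf G$ of order $qN_tN_r$.

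We claim that $\det\mathbf G$ is a nonzero polynomial in the channels and the combining coefficients. Give each cell $j\ne k$ its own $r'$ common slots. Let it repeat $r$ symbols from each of them, sending $r'$ symbols on distinct antennas in each slot of type $j$. Such a slot then involves $(q-1)N_t+r'=N_r$ symbols, which it determines for generic channels. After these are removed, each common slot involves $qN_t-r=N_r$ symbols. This proves the claim.

We can therefore fix integer coefficients such that $\mathbf G$ is almost surely invertible for every $k$. Choose an integer vector $\mathbf a$, depending only on $\mathbf G$, such that $\mathbf w_0^\dagger=\mathbf a^T\mathbf G^{-1}$ has a nonzero component in every processed slot. This excludes only finitely many proper subspaces.

The filter $\mathbf w_0/B^2$ maps all interference into $\mathbb Z[i]$ and leaves noise of variance $\|\mathbf w_0\|^2B^{-4}$. The $qN_t^2$ fresh integer symbols of cell $k$ have independent Gaussian gains with variances proportional to $B^2$. Lemma 4 with $\delta\to0$ gives $qN_t^2$ DoF per cell and block. The total per slot is $D_0$.

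*Converse.* In each cell separately, assign each slot to one selected user of greatest depth. Apply Lemma 3 with these sets $T_u$. Let $\Lambda^k$ be the maximum of $\nu^0$ and the $\tilde\lambda^u$ of cell $k$. Then (15) applies.

Fix a value of $\mathcal L$. A *site* is a pair $v=(t,j)$ with $t\notin\Pi$ and $1\le j\le J$. The *digit* $X_{k,v}$ consists of the $2N_t$ bits that refine $X_{k,t}$ from depth $j-1$ to depth $j$. Put
$$A_k=\{(t,j):t\notin\Pi,\ 1\le j\le\Lambda^k_t\},\qquad \ell_v=\#\{k:v\in A_k\}.$$
We discard sites with $\ell_v=0$. Let $\beta=N_t/(qN_t+r)\le1$ and $\beta_\ell=\min\{\beta,1/(\ell-1)\}$, with $\beta_1=\beta$. Call $v$ *crowded* if $\beta_{\ell_v}<\beta$.

List the digits $X_{k,v}$ for which $v\in A_k$ or $v$ is crowded, in order of nonincreasing $\ell_v$. Let $x_{k,v}$ be the entropy of a listed digit given $X[\nu^0]$ and the earlier listed digits. Let $x_v$ be the sum of these entropies at $v$. By (15) and (16),
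$$nR\le\mathbb E\sum_vx_v+O(n\mathcal E).\tag{18}$$

Take $\ell$ such that $\ell=K$ or $\beta_{\ell+1}<\beta_\ell$. All sites with $\ell_v>\ell$ are crowded. Since $\ell_{(t,j)}$ is nonincreasing in $j$, these sites and $\Pi$ define a depth function $\nu\ge\nu^0$. Apply (11) successively to the users of cell $k$, starting from $\nu$. With (17), this gives
$$H(V_k[\nu\vee\Lambda^k]\mid V_k[\nu],\mathcal L)\le2N_r\,\mathbb E\,\#\{v\in A_k:\ell_v\le\ell\}+n\log N+O(n\mathcal E).$$
Conditioning reduces entropy, so the left side is at least $\mathbb E\sum_{v\in A_k,\,\ell_v\le\ell}(x_v-x_{k,v})$. Summing over $k$,
$$\mathbb E\sum_{v:\,\ell_v\le\ell}\big[(\ell_v-1)x_v-2N_r\ell_v\big]\le Kn\log N+O(n\mathcal E).$$
Add these inequalities with weights $\beta_\ell-\beta_{\ell+1}$ for $\ell<K$ and $\beta_K$ for $\ell=K$. The weights sum to $\beta$, so (18) becomes
$$nR\le\mathbb E\sum_v\Big[\big(1-\beta_{\ell_v}(\ell_v-1)\big)x_v+2N_r\ell_v\beta_{\ell_v}\Big]+Kn\log N+O(n\mathcal E).$$

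At an uncrowded site, the coefficient of $x_v$ is nonnegative and $x_v\le2N_t\ell_v$. Since $\ell_v$ is an integer, the bracket is at most
$$2\beta N_t\,\ell_v(2q+1-\ell_v)\le2\beta N_t\,q(q+1)=2D_0.$$
At a crowded site, the coefficient of $x_v$ vanishes. Since $N_r/N_t\le q$, the bracket is at most
$$2N_r(1+\beta)=2\beta N_t\,\frac{N_r}{N_t}\Big(2q+1-\frac{N_r}{N_t}\Big)\le2D_0.$$
There are at most $nJ$ sites. Hence
$$C_m(P,N)\le D_0\log P+K\log N+O(\mathcal E).$$
This proves the bound on $D(\alpha)$. For fixed $N$, take $m=N$. ∎

## VI. Comparison of User Exponents

The table evaluates the exponent of $P$ in the three scaling laws. The first row is the configuration simulated in [1]. There, any sequence $N\to\infty$ suffices to approach full DoF.

| $(K,N_t,N_r)$ | Target DoF $d$ | Lee–Choi–Rao [1] | Yang et al. [5] | Optimal (Theorem 3) |
|---|---|---|---|---|
| $(4,1,3)$ | 1 | 1 | 1 | 0 |
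| $(6,1,2)$ | 1 | 4 | 4 | 3 |
| $(3,2,2)$ | 2 | 4 | 3 | 2 |
| $(3,4,2)$ | 4 | 10 | 7 | 6 |
| $(3,4,2)$ | 3 | 7.5 | 5 | 3 |

The comparison is asymptotic. To come within $O(\delta)$ of the target DoF, our scheme selects $O(1/\delta)$ users per cell and slot.

## VII. Conclusions

We showed that user selection without transmitter cooperation yields at most $N_t+N_r+\alpha$ DoF with $P^{\alpha}$ users per cell. Modulo receivers attain this bound, up to the limit $KN_t$, for every $\alpha\ge r$. This determines the optimal user exponent for every target DoF $d\le1$ of the SIMO channel, and for full DoF with any antenna numbers. We also determined the exact DoF when the number of users grows more slowly than every power of $P$.

Three questions remain open. When $N_t$ does not divide $N_r$, $K>q$ and $0<\alpha<r$, we have bounds on $D(\alpha)$ but not its value. Our converse does not cover codes in which polynomially many users listen in every slot. It also uses the independence of the fading across slots, so it does not cover channels that stay constant over a codeword.
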